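\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{Relative symplectic cohomology beyond the index bounded case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any Liouville domain in any closed symplectic manifold, we construct a spectral sequence from its classical symplectic cohomology to the relative symplectic cohomology of its skeleton. The same deformation computes the relative symplectic cohomology of the rescaled domains in an explicit range, which contains the domain itself in the index bounded Calabi-Yau case. The range is optimal, already for the quintic threefold. We also find a heavy star-shaped domain in a K3 surface.
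\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varolgunes \cite{Var} attached to each compact subset $K$ of a closed symplectic manifold $(M,\omega)$ its relative symplectic cohomology $SH_M(K)$. It obstructs displacement, and over the Novikov field it is non-zero exactly when $K$ is heavy \cite{MSV}. It is hard to compute, because Floer cylinders can travel through all of $M$. When $K$ is a Liouville domain $D$, one would like to recover it from the classical symplectic cohomology $SH(D)$.

Building on ideas of McLean \cite{McL}, Sun \cite{Sun} did this by a spectral sequence, under three hypotheses: $M$ is Calabi-Yau, $\partial D$ is index bounded, and the relative symplectic class is integral. Borman-Sheridan-Varolgunes \cite{BSV} treated certain divisor complements in monotone manifolds. The most general result so far is due to Groman \cite{Gro}. He constructs a spectral sequence for every $D$, which need not converge to $SH_M(D)$. He also realizes $SH_M(K)$ as a deformation of the intrinsic theory when the boundary depth of $K\subset D$ is smaller than a non-explicit constant $\hbar(M,D,\theta)$.

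In this article we remove Sun's three hypotheses and find the optimal range of convergence. Let $M$ be connected and let $(D,\theta)$ be a Liouville domain in $M$, so that $\omega|_D=d\theta$. For $0<\rho\leq1$ let $D_\rho$ be the image of $D$ under the time $\log\rho$ Liouville flow. The \textit{skeleton} is $L=D_0:=\bigcap_\rho D_\rho$. We only use loops that are contractible in $M$, and we write $SH_{\leq a}(D)$ for the symplectic cohomology with Reeb periods at most $a$. Three quantities enter the statement.
\begin{itemize}
\item Let $\sigma>0$ be a number such that no closed Reeb orbit on $\partial D$ has period less than $\sigma$.
\item Let $\Gamma\subset\mathbb{R}$ be the group generated by the numbers $\int_w\omega-\int_{\partial w}\theta$, where $w$ is a disk in $M$ with boundary in $D$. Put $\gamma:=\inf(\Gamma\cap[\sigma,\infty))$.
\item Let $\beta_k\in[0,\infty]$ be the infimum of those $b\geq 0$ such that, for all large $a$, any class in $SH^k_{\leq a}(D)$ which vanishes in $SH^k(D)$ vanishes in $SH^k_{\leq a'}(D)$ for $a'\geq a+b$. Put $\beta:=\sup_k\beta_k$.
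\end{itemize}
So $\beta$ is a boundary depth in which finitely many bars are ignored in each degree. Let $V_\rho$ be the completion of $SH(D)\otimes\Lambda$ in which a class of period $a$ has valuation $-\rho a$. Thus $V_\rho\subset V_0=SH(D)\hot\Lambda$. See Section \ref{sec:back} for this notation and for the Novikov coefficients.

\begin{theorem}\label{main}
Let $D$ be a Liouville domain with skeleton $L$ in a closed symplectic manifold $M$. There is a differential $\partial$ on $V_0$, involving only powers $T^e$ with $e\in\Gamma$ and $e\geq\gamma$, with the following properties.
\begin{enumerate}
\item The complex $SC_M(L)$ is quasi-isomorphic to $(SH(D)\hot\Lambda_+,\partial)$. Hence for every $E>0$ there is a spectral sequence with first page $SH(D)\otimes\Lambda_+/T^E\Lambda_+$ which converges to $SH_M(L;\Lambda_E)$.
\item Suppose that $\Gamma\neq0$ and
$$0<\rho\leq\frac{\gamma}{\gamma+\beta}.$$
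Then $\partial$ preserves $V_\rho$, and $SH_M(D_\rho;\Lambda)\cong H(V_\rho,\partial)$. The restriction map to $L$ corresponds to the inclusion $V_\rho\subset V_0$.
\item Suppose that $\Gamma=0$. Then $\partial=0$. For every $\rho\in(0,1]$, the restriction map $SH^k_M(D_\rho;\Lambda)\to SH^k_M(L;\Lambda)\cong V^k_0$ has image $V^k_\rho$. It is injective if and only if $\beta_k<\infty$.
\item If $\rho\in[0,1]$ and $SH^k_M(D_\rho;\Lambda)$ is finite-dimensional, then
$$SH^k_M(D_\rho)\cong\varprojlim_E SH^k_M(D_\rho;\Lambda_E).$$
\end{enumerate}
\end{theorem}

The range in (2) always contains $\rho\leq\sigma/(\sigma+\beta)$, a condition which does not involve the symplectic form of $M$ outside $D$. If $\Gamma\subset\mathbb{Z}$, it contains $\rho\leq1/(1+\beta)$.

Recall that $M$ is \textit{Calabi-Yau} if $c_1(TM)=0$. For an index bounded boundary in such an $M$, the Reeb orbits of each degree have bounded period. So the next statement contains Sun's theorem, with $SH_M(L;\Lambda_E)$ as the truncated invariant and with no integrality assumption.

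\begin{corollary}\label{ib}
Suppose that for each $k$ the map $SH^k_{\leq a}(D)\to SH^k(D)$ is an isomorphism for all large $a$. Then the restriction $SH_M(D;\Lambda)\to SH_M(L;\Lambda)$ is an isomorphism, and
$$SH^k_M(D;\Lambda)\cong H^k(SH(D)\otimes\Lambda,\partial)\cong\big(\varprojlim_E SH^k_M(L;\Lambda_E)\big)\otimes_{\Lambda_0}\Lambda .$$
\end{corollary}
\begin{proof}
Here $\beta=0$ and each $SH^k(D)$ is finite-dimensional, so $V_1=V_0$. Apply (2) or (3) with $\rho=1$, and (1) and (4) with $\rho=0$.
\end{proof}

One might hope that the spectral sequence computes $SH_M(D;\Lambda)$ for every $D$ in a Calabi-Yau manifold. This is false. In fact the range in (2) is optimal for every value of $\beta/\gamma$.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $b>0$ and $1/(1+b)<\rho\leq1$. There is a Liouville domain $D$ with non-degenerate boundary in a quintic threefold $M$, such that the relative symplectic class is integral, $\Gamma=\mathbb{Z}$, $\beta\leq b$ and $SH(D)=0$, while $SH_M(D_\rho;\Lambda)\neq0$.
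\item There is a star-shaped domain in $\mathbb{C}^2$ which embeds symplectically in a K3 surface with heavy image.
\end{enumerate}
\end{theorem}

Part (2) contrasts with Ishikawa's theorem \cite{Ish} that the complement of a strictly convex domain in a Calabi-Yau manifold is superheavy.

We outline the proof of Theorem \ref{main}. A Floer cylinder has a topological energy, and also a relative energy which ignores $D$. Their convex combinations are the topological energies for the domains $D_\rho$, so one matrix describes all these domains. After stretching a neck, a cylinder which comes back from outside has relative energy at least $\sigma$. We transfer the differential to the barcode complex of $D$ and cancel the finite bars. For $\rho=0$ this always converges. For $\rho>0$ the short bars are cancelled by a geometric series, and the long ones by a Fredholm argument.

Since Theorem \ref{main} (1) has no hypothesis, it applies to every closed Lagrangian, whatever its geodesics are and whether or not its Floer cohomology is defined. Here is one application.

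\begin{proposition}\label{asph}
Let $M$ be Calabi-Yau. If $D$ is connected, $SH(D)\neq0$ and $SH^{-1}(D)=0$, then its skeleton is heavy. In particular, a closed aspherical Lagrangian $L\subset M$ whose Maslov class vanishes on $\pi_2(M,L)$ is heavy.
\end{proposition}

\begin{remark}
The auxiliary form and the relative filtration come from \cite{McL,Sun,BSV}. Varying the symplectic form is the contact Fukaya trick of Tonkonog-Varolgunes \cite{TV}, who proved invariance under rescaling in the index bounded case. Combining an energy gap with homological perturbation is Groman's method. The existence of some deformation for $L$ over $\Lambda$ can also be extracted from \cite[Theorem B]{Gro} with the help of Lemma \ref{skel} below. The new points are the identification of the limit of the spectral sequence of $D$, the explicit range, the use of $\beta$ in place of the boundary depth, and the optimality. Unlike \cite{Gro}, we do not discuss products. When $\Gamma\neq0$ and $\beta=\infty$, our only result for $\rho>0$ is the chain model of Proposition \ref{model}.
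\end{remark}

Section \ref{sec:back} fixes conventions. Section \ref{sec:fil} contains the energy estimates, Section \ref{sec:ss} proves Theorem \ref{main}, and Section \ref{sec:ex} proves Proposition \ref{asph} and Theorem \ref{sharp}.

\section{Backgrounds}\label{sec:back}

Let $\Lambda$ be the Novikov field of series $\sum c_iT^{e_i}$ with $c_i\in\mathbb{Q}$ and $e_i\to+\infty$, and let $v$ be its valuation. We write $\Lambda_0=\{v\geq0\}$, $\Lambda_+=\{v>0\}$ and $\Lambda_E=\Lambda_0/T^E\Lambda_0$. Degrees are taken modulo twice the minimal Chern number of $M$, and completions are taken in each degree.

\subsection{Relative symplectic cohomology}
We use $dH=\omega(X_H,\cdot)$ and the Floer equation $\partial_su+J(\partial_tu-X_H)=0$, with input $x$ at $s=-\infty$ and output $y$ at $s=+\infty$. A solution is weighted by $T^{E(u)}$, where
$$E(u)=\int u^*\omega+\int_yH\,dt-\int_xH\,dt=\int|\partial_su|^2+\int(\partial_sH)(u).$$
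An \textit{acceleration datum} for $K$ is an increasing sequence of non-degenerate Hamiltonians $H_i$, negative on $K$, tending to $0$ on $K$ and to $+\infty$ elsewhere, together with monotone homotopies. The complex $SC_M(K)$ is the $T$-adic completion of the telescope
$$\bigoplus_i\big(CF(H_i)\oplus CF(H_i)[1]\big)$$
over $\Lambda_0$. Its cohomology is $SH_M(K)$. Tensoring the complex with $\Lambda$ or $\Lambda_E$ gives $SH_M(K;\Lambda)$ or $SH_M(K;\Lambda_E)$. Restriction maps are defined by monotone families joining two acceleration data.

As in \cite{Var}, we count solutions by Pardon's method \cite[Section 10]{Par}. A \textit{stable solution} is one which may be broken and may carry sphere bubbles. We use three features of the counts.
\begin{itemize}
\item[(C1)] A homotopy class with no stable solution contributes zero.
\item[(C2)] If all stable solutions in a class of virtual dimension zero are regular, unbroken and without bubbles, the class contributes their signed number \cite[Lemma 5.2.6]{Par}.
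\item[(C3)] The counts are constructed from $J$ and the vector fields $X_H$. The symplectic form enters only through compactness and the weights.
\end{itemize}
The last one is only needed in order to have the same $\partial$ for all $\rho$.

In Section \ref{sec:ex} we also use the following results, for Calabi-Yau manifolds.
\begin{itemize}
\item[(P1)] $SH_M(M;\Lambda)=H^*(M;\Lambda)$, and $SH_M(K;\Lambda)=0$ if $K$ is displaceable \cite{Var}.
\item[(P2)] $SH_M(K;\Lambda)$ has a product with a unit of degree zero, and restriction maps preserve units \cite{TV}. So vanishing passes to compact subsets.
\item[(P3)] There is a Mayer-Vietoris sequence for any two preimages of compact sets under a map $M\to\mathbb{R}^m$ with Poisson commuting components \cite{Var}.
\end{itemize}

\subsection{Filtered symplectic cohomology}
Let $\alpha=\theta|_{\partial D}$, with Reeb field $R_\alpha$. On the completion $\hat D$ there is a Liouville coordinate $r$, with $\theta=r\alpha$ away from $L$ and $D_\rho=\{r\leq\rho\}$. The action of an orbit is $\cA(x)=\int_x\theta+\int_xH\,dt$, and the differential increases it. For $H=h(r)$ we have $X_H=-h'R_\alpha$ and $\cA=h-rh'$.

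For a compact set $K\subset\hat D$ put
$$SH^{[a,b)}(K)=\varinjlim HF^{[a,b)}(G;\mathbb{Q}).$$
The limit is over non-degenerate $G$ which are negative on $K$ and linear at infinity. Slopes, and the numbers $a$ in $SH_{\leq a}$, are never Reeb periods. We recall the standard facts for $K=D$, see \cite{CO}. The group $SH^{[a,b)}(D)$ vanishes for $a\geq0$. For $a>0$ and $b\geq0$, the group $SH^{[-a,b)}(D)=SH_{\leq a}(D)$ is the Floer cohomology of a Hamiltonian of slope $a$. It is finite-dimensional, and $SH(D)=\varinjlim_a SH_{\leq a}(D)$.

Choose a basis $e_i$ of $SH^k(D)$ such that the image of each $SH^k_{\leq a}(D)$ is spanned by a part of it. Let $a_i$ be the infimum of the $a$ for which $e_i$ is in this image. Then
$$V^k_\rho:=\Big\{\sum c_ie_i\ \Big|\ c_i\in\Lambda,\ v(c_i)-\rho a_i\to+\infty\Big\}$$
does not depend on the basis. We write $SH(D)\hot\Lambda_+$ for the part of $V_0$ with all $c_i\in\Lambda_+$.

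\begin{lemma}\label{skel}
The group $SH^{[a,b)}(L)$ equals $SH(D)$ if $a<0\leq b$, and it is zero otherwise. The restriction map $SH^{[-a,0)}(D)\to SH^{[-a,0)}(L)$ is the natural map $SH_{\leq a}(D)\to SH(D)$.
\end{lemma}
\begin{proof}
Choose slopes $\mu_i\to\infty$ and positive numbers $\epsilon_i,\rho_i\to0$ with $\rho_i\mu_i\to0$. Take a convex function of $r$ which equals $-\epsilon_i$ on $D_{\rho_i}$ and has slope $\mu_i$ for $r\geq2\rho_i$. Its orbits have action in $[-\epsilon_i-2\rho_i\mu_i,-\epsilon_i]$. Small perturbations $G_i$ of these functions are cofinal for $L$, and their actions are negative and tend to zero uniformly. So for large $i$ the window contains all orbits if $a<0\leq b$, and none otherwise. Finally $\varinjlim HF(G_i)=SH(D)$, and all the maps involved are continuation maps.
\end{proof}

\section{Two energies on the completed telescope}\label{sec:fil}

\subsection{Auxiliary forms}
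Fix $1<r_1<r_2<r_3$ such that the embedding of $D$ extends to a neighborhood of $D_{r_3}$. Choose a smooth function $f(r)$ with $f=0$ for $r\leq r_1$, $f'>0$ for $r>r_1$, and $f=r$ for $r\geq r_2$. Let $\tilde\omega$ be $0$ on $D_{r_1}$, $d(f\alpha)$ on the collar $\{r_1\leq r\leq r_3\}$, and $\omega$ outside $D_{r_2}$. Then $\omega-\tilde\omega=d\tilde\theta$, where $\tilde\theta=\theta-f\alpha$ is supported in $D_{r_2}$. The class $[\tilde\omega]\in H^2(M,D)$ is the relative symplectic class, and its values on disks generate $\Gamma$.

Fix a Morse function $g$ on $M$ which equals $\lambda r$ on the collar. By scaling $g$, we arrange that its one-periodic orbits are its critical points, that they are non-degenerate with degree equal to the Morse index, and that
\begin{equation}\label{lambda}
\sigma':=\sigma/r_2+\lambda<\sigma,\qquad\lambda>0.
\end{equation}
A Hamiltonian, or a monotone family of them, is \textit{adapted} if it equals $g+\kappa$ outside $D_{r_1}$, with $\kappa$ constant in space and in $t$. Its orbits are either \textit{inner}, lying in the interior of $D_{r_1}$, or \textit{outer}, being critical points of $g$ outside $D_{r_3}$.

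Let $\tau$ be a function of $r$ on the collar, with $\tau'>0$, which maps $[r_2,r_3]$ onto $[0,N]$. The integer $N$ is chosen below. Take a compatible $J$ which on the collar satisfies $J\partial_\tau=R_\alpha$ and restricts to a fixed $d\alpha$-compatible complex structure on $\xi=\ker\alpha$. Then $\tilde\omega(w,Jw)\geq0$, with strict inequality for $w\neq0$ outside $D_{r_1}$.

Let $\tilde H$ be $0$ on $D_{r_1}$, $\lambda f$ on the collar, and $g$ outside $D_{r_2}$. For every adapted $H$ we have $d\tilde H=\tilde\omega(X_H,\cdot)$. Hence the \textit{relative energy} of a solution satisfies
\begin{equation}\label{rel}
\tilde E(u):=\int u^*\tilde\omega+\tilde H(y)-\tilde H(x)=\int\tilde\omega(\partial_su,J\partial_su)\geq0.
\end{equation}
Bubbles add non-negative terms. Put $\cA(x)=\int_x\tilde\theta+\int_x(H-\tilde H)\,dt$. This is the classical action for an inner orbit, and it is $\kappa$ for an outer one. By Stokes' theorem,
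\begin{equation}\label{Erho}
E_\rho(u):=\rho E(u)+(1-\rho)\tilde E(u)=\tilde E(u)+\rho\big(\cA(y)-\cA(x)\big).
\end{equation}

For $0<\rho\leq1$ the form $\omega_\rho=\rho\omega+(1-\rho)\tilde\omega$ is symplectic and compatible with $J$. The map $r\mapsto\rho r+(1-\rho)f(r)$ defines a symplectomorphism $(M,\omega_\rho)\to(M,\omega)$, which is the Liouville flow on $D_{r_1}$ and the identity outside $D_{r_2}$. It takes $D$ to $D_\rho$ and $L$ to $L$. The $\omega_\rho$-Hamiltonian vector field of $\rho H+(1-\rho)\tilde H$ is $X_H$. So our Floer equation is also a Floer equation for $\omega_\rho$, with topological energy $E_\rho$.

\subsection{Crossing the neck}
Give the neck $\{0\leq\tau\leq N\}$ the metric $d\tau^2+\alpha^2+d\alpha(\cdot,J\cdot)$, with norm $\|\cdot\|$. For a solution $u$ we abbreviate $\tau\circ u$ to $\tau$, and for $2\leq c\leq N-2$ we put
$$e_c=\int_{\{|\tau-c|\leq2\}}\|\partial_su\|^2 .$$
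The following crossing estimate is due to Usher \cite{Ush} and Hein \cite{Hein}. We include the proof to show that the constants are uniform.

\begin{lemma}\label{cross}
There are $C_1,c_1>0$, independent of $N$, $c$ and the adapted family, such that the subset $\{|\tau-c|\leq1\}$ of the cylinder has area at most $C_1e_c$, and such that $e_c\geq c_1$ whenever $u$ meets $\{\tau=c\}$.
\end{lemma}
\begin{proof}
Suppose that the loop $u(s,\cdot)$ meets $\{|\tau-c|\leq1\}$. We claim that the integral of $\|\partial_su\|^2=\|\partial_tu+\lambda R_\alpha\|^2$ over its part in $\{|\tau-c|\leq2\}$ is at least some $1/C_1$. If the loop leaves this region, $\tau$ changes by $1$ along an arc in it, and the integral is at least $1$. For loops which stay in it, a failure of the claim and the Arzel\`a-Ascoli theorem would give a Reeb orbit of period $\lambda<\sigma$. Integrating over $s$ proves the area bound.

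The graph of $u$ over $\{|\tau-c|<1\}$ is a proper pseudo-holomorphic curve, for an almost complex structure which is invariant under translations in $s$ and $\tau$. By the area bound, its area is at most a constant times $e_c$. If it meets $\{\tau=c\}$, the monotonicity lemma bounds its area from below.
\end{proof}

\begin{proposition}\label{gap}
If $N$ is large enough, there is $\hbar>0$ such that every stable solution $u$ for an adapted monotone family has the following properties.
\begin{enumerate}
\item Either $E_\rho(u)\geq\hbar$ for all $\rho\in[0,1]$, or $\tilde E(u)=0$. In the second case $u$ has no bubbles, and it is contained in $D_{r_1}$ or constant at an outer orbit.
\item If the output of $u$ is inner and $\tilde E(u)>0$, then $\tilde E(u)\geq\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
First let $u$ be a cylinder contained in $D_{r_3}$. Its ends are inner, so $\tilde E(u)=0$ by Stokes' theorem. By \eqref{rel}, $\partial_su=0$ wherever $r>r_1$. If there were such a point, $u$ would be constant on the whole line $\mathbb{R}\times\{t\}$ through it, and its ends would not be inner. Thus $u$ is contained in $D_{r_1}$.

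(1) All components have $E_\rho\geq0$, so we may treat them separately. A non-constant sphere has equal $\omega$-area and $\tilde\omega$-area, bounded from below. For a cylinder, $E_\rho$ is at least the geometric energy of the part outside $D_{r_2}$. If the cylinder meets $\{\tau=2\}$, Lemma \ref{cross} bounds this from below. If it stays on the inner side, it lies in $D_{r_1}$. If it stays on the outer side, it is a Floer trajectory of the fixed non-degenerate Hamiltonian $g$. Then it is constant or its energy is bounded from below.

(2) Consider the last level of $u$ with $\tilde E>0$. It contains either a cylinder with inner output which is not contained in $D_{r_1}$, or a non-constant sphere which meets $D_{r_1}$. This component leaves $D_{r_3}$, so it meets every level of the neck. We call it $u$, suppose that $\tilde E(u)<\sigma$, and derive a contradiction for large $N$. We begin with a cylinder.

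On the preimage of the collar put $\eta=u^*\alpha+\lambda\,dt$, and let $\zeta$ be the norm of the $\xi$-component of $\partial_su$. The Floer equation gives
$$\eta=*d\tau,\qquad d\eta=\zeta^2\,ds\wedge dt,\qquad\|\partial_su\|^2=|\nabla\tau|^2+\zeta^2 .$$
For a regular value $c$, orient the compact curve $Z_c=\{\tau=c\}$ as the boundary of the inner side, and put
$$\Psi(c)=\int_{Z_c}\eta=\int_{Z_c}|\nabla\tau|.$$
The function $\Psi$ is non-decreasing, with increments $\int\zeta^2$. We extend it to all $c$ by right continuity. The density in \eqref{rel} is $d(f\eta)$, so $r_2\Psi(c)\leq\tilde E(u)$, and $\Psi<\sigma/r_2$ on the neck. The coarea formula gives $\int_{\{c<\tau<c'\}}|\nabla\tau|^2=\int_c^{c'}\Psi$, hence $e_c\leq5\Psi(c+2)$. By Lemma \ref{cross},
\begin{equation}\label{lower}
\Psi(c)\geq c_1/5\qquad(4\leq c<N).
\end{equation}

There is an integer $m\in[4,N-3]$ such that $S=\{m\leq\tau<m+1\}$ satisfies $\int_S\zeta^2\leq\sigma/(N-6)$. Also $\int_S|\nabla\tau|^2\leq\sigma$, and $S$ has area at most $5C_1\sigma$. The coarea formula and the Cauchy-Schwarz inequality give
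$$\int_m^{m+1}\mathrm{length}(Z_c)\,dc\leq\sigma\sqrt{5C_1},\qquad\int_m^{m+1}\Big(\int_{Z_c}\zeta\Big)dc\leq\frac{\sigma}{\sqrt{N-6}} .$$
Choose a regular value $c\in(m,m+1)$ at which each integrand is at most three times its bound.

Let $z:[0,l]\to Z_c$ be a component, parametrized by arc length, and put $\vartheta(x)=\int_{z[0,x]}u^*\alpha$. The bounds on $\Psi$ and on the length bound $\vartheta$ independently of $N$. Since $z$ is embedded, $|\int_zdt|\leq1$, so $|\vartheta(l)|\leq\sigma'$ by \eqref{lambda}. Let $\phi$ be the Reeb flow. The velocity of the path $x\mapsto\phi^{-\vartheta(x)}u(z(x))$ in $\partial D$ is the image under $d\phi^{-\vartheta(x)}$ of the $\xi$-component of $du(\dot z)$, and that component has norm $\zeta$. So the path has length at most $C_2\int_z\zeta$. It joins a point $p$ to $\phi^{-\vartheta(l)}p$. As $\sigma'<\sigma$, compactness gives $\mathrm{dist}(p,\phi^\vartheta p)\geq|\vartheta|/C_3$ for all $p$ and $|\vartheta|\leq\sigma'$. Therefore
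$$\Big|\int_zu^*\alpha\Big|\leq C_2C_3\int_z\zeta,$$
with constants independent of $N$.

Since the output lies on the inner side, Stokes' theorem shows that $\int_{Z_c}dt$ is $0$ or $-1$. Summing over the components,
$$\Psi(c)\leq\Psi(c)-\lambda\int_{Z_c}dt=\int_{Z_c}u^*\alpha\leq\frac{3C_2C_3\,\sigma}{\sqrt{N-6}} .$$
This contradicts \eqref{lower} for large $N$.

For a sphere we use the same argument with $\eta=u^*\alpha$. Then \eqref{lower} follows from the ordinary monotonicity lemma, and $0\leq\vartheta\leq\Psi(c)$ with no need for a length bound.
\end{proof}

We now fix $N$, $J$ and $\hbar$.

\subsection{The leading term}
Let $K$ be $D$ or $L$. Choose an adapted acceleration datum $H_i$ for $K$, with constants $\kappa_i\to\infty$. After a generic perturbation inside $D_{r_1}$, all Floer and continuation cylinders contained in $D_{r_1}$ are regular \cite{FHS}. Let $C$ be the $\mathbb{Q}$-vector space spanned by the generators of the telescope. The two copies of an orbit have the same action. Let $d$ be the matrix of the telescope differential with weights $T^{\tilde E(u)}$, and put
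$$\cC_\rho(K)=\Big\{\sum c_xx\ \Big|\ v(c_x)+\rho\cA(x)\to+\infty\Big\},\qquad0<\rho\leq1 .$$
By \eqref{Erho} and (C3), in the basis $T^{-\rho\cA(x)}x$ the matrix $d$ is the Floer differential for $\omega_\rho$. Therefore
$$\cC_\rho(D)\cong SC_M(D_\rho)\otimes\Lambda,\qquad\cC_\rho(L)\cong SC_M(L)\otimes\Lambda,$$
and the complexes over $\Lambda_0$ are given by the conditions $v(c_x)+\rho\cA(x)\geq0$.

Write $d=d_0+\delta$, where $d_0$ is the coefficient of $T^0$. Then $d_0^2=0$, and $d_0$ does not decrease the action. By (C1) and Proposition \ref{gap}, $d_0$ preserves the decomposition
\begin{equation}\label{split}
C=C^{in}\oplus\bigoplus_{x\text{ outer}}C_x,
\end{equation}
where $C_x$ is spanned by all copies of the critical point $x$.

We choose the datum for $L$ above the one for $D$ and join them by adapted families. The restriction map is then a matrix $F=F_0+F_+$ of the same kind, independent of $\rho$.

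\begin{lemma}\label{lead}
For every finite window $[a,b)$, the complexes $(C_x^{[a,b)},d_0)$ are acyclic and $H(C^{[a,b)},d_0)\cong SH^{[a,b)}(K)$. These isomorphisms are compatible with changes of window, and $F_0$ induces the restriction map from $D$ to $L$.
\end{lemma}
\begin{proof}
Only finitely many $\kappa_i$ lie in the window. Filtering $C_x^{[a,b)}$ by $i$ gives cones of identity maps, so it is acyclic.

Extend $H_i|_{D_{r_3}}$ to $\hat D$ by $\lambda r+\kappa_i$, and add an increasing sequence of functions supported in $\{r\geq r_3\}$. We take these to be small perturbations of convex functions of $r$, linear for $r\geq r_3+1$, with slopes $\mu_i\to\infty$ and $\mu_i=o(\kappa_i)$. The resulting Hamiltonians $G_i$ are cofinal for $K\subset\hat D$. Their new orbits have action $\kappa_i-O(\mu_i)$, which is above the window for large $i$.

A Floer or continuation cylinder in $\hat D$ between inner orbits stays in $D_{r_1}$. This follows from the first paragraph of the proof of Proposition \ref{gap}: add the new functions to $\tilde H$, and note that their $s$-derivative contributes a non-negative term to \eqref{rel}. By (C2), the part of $d_0$ on $C^{in}$ counts exactly these cylinders. A telescope computes the direct limit, so $H(C^{in,[a,b)})=\varinjlim HF^{[a,b)}(G_i)$. The same argument applies to the continuation maps which make up $F_0$.
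\end{proof}

\section{The deformed differential and its convergence}\label{sec:ss}

\subsection{A smaller complex}
The set of Reeb periods has measure zero. So we can fix $0<\epsilon<\hbar/4$ such that no multiple of $\epsilon$ is a period. The \textit{level} $\ell(x)$ of a generator is the least multiple of $\epsilon$ which is strictly greater than $\cA(x)$. Replacing $\cA$ by $\ell$ does not change the Banach space $\cC_\rho(K)$.

If $W$ has a basis with levels and $\rho\in[0,1]$, let $\widehat W_\rho$ be the space of series $\sum c_ww$ with $v(c_w)+\rho\ell(w)\to+\infty$. For a matrix $P$ over $\Lambda$ put
$$\nu_\rho(P)=\inf_{x,y}\big(v(P_{yx})+\rho(\ell(y)-\ell(x))\big).$$
This is superadditive under composition and concave in $\rho$. Put $\hbar'=\hbar-\epsilon$. By Proposition \ref{gap}, $\nu_\rho(\delta)\geq\hbar'$ and $\nu_\rho(F_+)\geq\hbar'$ for all $\rho\in[0,1]$.

\begin{proposition}\label{model}
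For $K=D$ or $L$ there is a graded space $W$ with a basis of levels $\leq0$, a differential $d^W=d_0^W+\delta^W$, and matrices $I=I_0+I_+$ and $P=P_0+P_+$, such that the following hold.
\begin{enumerate}
\item For all $\rho\in(0,1]$, the maps $I:(\widehat W_\rho,d^W)\to\cC_\rho(K)$ and $P$ are inverse homotopy equivalences.
\item The matrices $d^W_0,I_0,P_0$ are rational and do not decrease the level. The last two identify the cohomologies of $(W,d_0^W)$ and $(C,d_0)$ in every finite range of levels. The matrices $\delta^W,I_+,P_+$ have $\nu_\rho\geq\hbar'$ for all $\rho\in[0,1]$.
\item All exponents in $\delta^W$ lie in $\Gamma\cap[\gamma,\infty)$.
\item For $K=D$, the span $W_m$ of the levels $\geq-m\epsilon$ is finite-dimensional, and $H(W_m,d_0^W)=SH_{\leq(m+1)\epsilon}(D)$. For $K=L$, we have $W=SH(D)$, placed in level zero, and $d_0^W=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
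Write $d_0=d_{gr}+d_+$, where $d_{gr}$ preserves the level and $d_+$ raises it. Let $W=H(C,d_{gr})$. By Lemma \ref{lead}, its part of level $j\epsilon$ is $SH^{[(j-1)\epsilon,j\epsilon)}(K)$, and it comes from $C^{in}$. Choose a contraction $(\iota,p,h)$ of $(C,d_{gr})$ onto $W$, with $1-\iota p=d_{gr}h+hd_{gr}$, which respects the levels and the decomposition \eqref{split}.

The perturbation $\Delta=d_++\delta$ has $\nu_\rho(\Delta)\geq\rho\epsilon$. So $Q=\sum_{m\geq0}\Delta(-h\Delta)^m$ converges on $\cC_\rho(K)$ for each $\rho>0$, to a matrix independent of $\rho$. The perturbation lemma \cite{Cra} gives (1), with
$$d^W=pQ\iota,\qquad I=\iota-hQ\iota,\qquad P=p-pQh .$$
Let $d_0^W,I_0,P_0$ be the sums of the terms which do not contain $\delta$. They are the result of the same lemma for the perturbation $d_+$, and so they give a filtered homotopy equivalence with the level completion of $(C,d_0)$. Every other term has $\nu_\rho\geq\hbar'$. This proves (2). Then (4) follows from Lemmas \ref{lead} and \ref{skel}.

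For an orbit $x$ with a capping disk $w$, the number $\int_w\tilde\omega+\tilde H(x)$ is well-defined modulo $\Gamma$. It is zero on $C^{in}$ and constant on each $C_x$. Modulo $\Gamma$, the energy $\tilde E(u)$ is the difference of these numbers at the two ends of $u$. Each term of $\delta^W$ starts and ends in $C^{in}$, so its exponents lie in $\Gamma$. The last factor $\delta$ in such a term is followed only by $h$, $d_+$ and $p$. It therefore contributes only through inner outputs, with exponents at least $\sigma$ by Proposition \ref{gap} (2). All other exponents are non-negative, which proves (3).
\end{proof}

We write $(V_0,\partial_L)$ for the model of $L$. It is the same for all $\rho$, since all its levels are zero. From now on $(W,d=d_0+\delta)$ denotes the model of $D$. Its levels are non-positive, so $\widehat W_\rho\subset\widehat W_0$. Since $\nu_0(d)\geq0$, the differential extends to $\widehat W_0$.

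\subsection{Cancelling the finite bars}
The complex $(W,d_0)$ is the increasing union of the finite-dimensional subcomplexes $W_m$. Column reduction gives a basis $v_i,x_j,y_j$, compatible with this filtration, such that $d_0v_i=0$ and $d_0x_j=y_j$. Let $W=V\oplus X\oplus Y$ be the corresponding decomposition. Then $V=SH(D)$, and the completion of $V$ in $\widehat W_\rho$ is $V_\rho$, since levels and negative periods differ by at most $\epsilon$.

Call $\ell(y_j)-\ell(x_j)$ the \textit{length} of the bar $(x_j,y_j)$, and call the degree of $y_j$ its degree. If $y_j$ and $x_j$ have levels $-m\epsilon$ and $-m'\epsilon$, then $y_j$ is a class in $SH_{\leq(m+1)\epsilon}(D)$ which survives in $SH_{\leq m'\epsilon}(D)$ and dies in $SH(D)$. So if $\beta_k<\infty$, all but finitely many bars of degree $k$ have length less than $\beta_k+2\epsilon$. Conversely, if the bars of degree $k$ have bounded length, then $\beta_k<\infty$.

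\begin{lemma}\label{invert}
The map $A=\pr_Yd|_X:\widehat X_\rho\to\widehat Y_\rho$ is bijective if $\rho=0$. It is also bijective if $\Gamma\neq0$ and $0<\rho\leq\gamma/(\gamma+\beta)$.
\end{lemma}
\begin{proof}
Write $A=d_0(1+B)$ with $B=d_0^{-1}\pr_Y\delta|_X$. For $\rho=0$ the map $d_0$ is an isometry and $\nu_0(B)>0$. So $A$ is invertible, and $\nu_0(A^{-1})\geq0$.

In the second case, the assumption says that $(1-\rho)\gamma\geq\rho\beta$. By concavity,
$$\nu_\rho(\delta)\geq(1-\rho)\gamma+\rho\hbar'\geq\rho(\beta+3\epsilon).$$
Fix a degree. The bars of this degree have bounded length, so $d_0:\widehat X_\rho\to\widehat Y_\rho$ is bijective. Split $X=X'\oplus X''$, where $X''$ corresponds to the bars of length less than $\beta+2\epsilon$, and $X'$ is finite-dimensional. Then $\nu_\rho(\pr_{X''}B)\geq\rho\epsilon>0$. Thus $1+B$ is the sum of the invertible operator $1+\pr_{X''}B$ and the finite rank operator $\pr_{X'}B$. Such a sum is bijective if it is injective. It is injective because it is the restriction of an invertible operator on $\widehat X_0$.
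\end{proof}

Whenever $A$ is bijective, $\widehat X_\rho\oplus d\widehat X_\rho$ is an acyclic subcomplex of $\widehat W_\rho$ complementary to $V_\rho$. The quotient is $V_\rho$ with the differential
\begin{equation}\label{partial}
\partial=\pr_V\big(\delta-\delta A^{-1}\pr_Y\delta\big)\big|_{V}.
\end{equation}
The quotient map has a section which is a chain map, namely
$$j=(1-A^{-1}\pr_Y\delta)|_V:(V_\rho,\partial)\to(\widehat W_\rho,d),$$
and $j$ is a quasi-isomorphism. We define $\partial$ by \eqref{partial} at $\rho=0$. By Proposition \ref{model} (3), its exponents lie in $\Gamma\cap[\gamma,\infty)$. For $\rho$ as in Lemma \ref{invert}, the maps $A^{-1}$, $\partial$ and $j$ are the restrictions of those for $\rho=0$. In particular $\partial$ preserves $V_\rho$, and
\begin{equation}\label{iso}
SH_M(D_\rho;\Lambda)\cong H(V_\rho,\partial).
\end{equation}

\subsection{The skeleton}
We first compare the models of $D$ and $L$.

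\begin{lemma}\label{compare}
The complexes $(V_0,\partial)$ and $(V_0,\partial_L)$ are isometrically isomorphic. The restriction map $SH_M(D_\rho;\Lambda)\to SH_M(L;\Lambda)$ corresponds to the map induced by $\widehat W_\rho\subset\widehat W_0$.
\end{lemma}
\begin{proof}
Use $I$ for $D$ and $P$ for $L$, and put $\bar F=PFI$. For each $\rho>0$, this matrix is a chain map $\widehat W_\rho\to(V_0,\partial_L)$ which induces the restriction map. Since $\nu_0(\bar F)\geq0$, it extends to a chain map on $\widehat W_0$. Modulo $T^{\hbar'}$ it is $P_0F_0I_0$. By Lemmas \ref{lead} and \ref{skel}, this induces the natural map $H(W_m,d_0)\to SH(D)$ for every $m$. So it is the identity on $V$. Therefore $\bar Fj$ differs from the identity by an operator with $\nu_0>0$, and it is an isometric isomorphism $(V_0,\partial)\to(V_0,\partial_L)$. Both claims follow, because $j$ is a quasi-isomorphism.
\end{proof}

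\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{compare} we may work with $\partial_L$. Regard $SC_M(L)$ as the part of $\cC_1(L)$ where $v(c_x)+\cA(x)\geq0$. Since $\ell(x)>\cA(x)$ and $\nu_1(P)\geq0$, we obtain a chain map
$$P:SC_M(L)\to(SH(D)\hot\Lambda_+,\partial_L).$$
Modulo $T^{\hbar'}$ the two differentials become $d_0$ and $0$, and $P$ becomes $P_0$. Both sides then split according to the power $T^{-a}$, for $a\in\mathbb{R}$. The summand on the left is $C^{[a,a+\hbar')}$. The summand on the right is $SH(D)$ if $a<0\leq a+\hbar'$, and zero otherwise.

By Lemmas \ref{lead} and \ref{skel} these summands have the same cohomology. The map $P_0$ induces an isomorphism for the window $[-\epsilon,0)$. All windows $[a,b)$ with $a<0\leq b$ are connected by natural isomorphisms which commute with $P_0$, so it induces an isomorphism for each of them.

The cone of $P$ is thus acyclic modulo $T^{\hbar'}$. It is complete and torsion-free, so it is acyclic by successive approximation, and it is then acyclic modulo every $T^E$. Finally, filter $SH(D)\otimes\Lambda_+/T^E\Lambda_+$ by powers of $T^\sigma$. This filtration is finite, and $\partial$ vanishes on the associated graded space. This gives the spectral sequence.

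(2) Combine \eqref{iso} with Lemma \ref{compare}.

(3) If $\Gamma=0$, then $\delta=0$ on $W$ by Proposition \ref{model} (3). Hence $\partial=0$ and
$$SH^k_M(D_\rho;\Lambda)\cong V^k_\rho\oplus\widehat Y^k_\rho/d_0\widehat X^{k-1}_\rho .$$
By Lemma \ref{compare}, restriction to $L$ includes the first summand in $V_0^k$ and kills the second. The bounded injective map $d_0:\widehat X^{k-1}_\rho\to\widehat Y^k_\rho$ is onto if and only if it has a bounded inverse, by the open mapping theorem. This happens exactly when the bars of degree $k$ have bounded length, that is, when $\beta_k<\infty$.

(4) We verify the torsion criterion of Groman-Varolgunes \cite{GV}. Put $\cC=SC_M(D_\rho)$. In $\cC\otimes\Lambda$, the $k$-coboundaries have finite codimension in the Banach space of $k$-cocycles. By the open mapping theorem, there is $b$ such that each $k$-coboundary $\xi$ has a primitive of valuation at least $v(\xi)-b$. So $T^b$ kills the torsion of $H^k(\cC)$. Consider the exact sequences
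$$0\to H^{k-1}(\cC)/T^E\to H^{k-1}(\cC/T^E)\to\ker\big(T^E|_{H^k(\cC)}\big)\to0 .$$
The transition maps from $E'$ to $E$ are onto on the left. On the right they are multiplication by $T^{E'-E}$, hence zero for $E'\geq E+b$. Thus $\varprojlim^1H^{k-1}(\cC/T^E)=0$, and the Milnor exact sequence gives the claim.
\end{proof}

\section{Examples and optimality}\label{sec:ex}

\subsection{Lagrangians in Calabi-Yau manifolds}
A Weinstein neighborhood $D$ of a closed Lagrangian $L$ of dimension $n$ has skeleton $L$. Suppose that $M$ is Calabi-Yau and the Maslov class vanishes on $\pi_2(M,L)$. Viterbo's theorem \cite{Abo} identifies $SH^k(D)$ with the degree $n-k$ homology of the space of loops in $L$ which are contractible in $M$. The coefficients are in a rank one local system, which on constant loops is the orientation system.

\begin{proof}[Proof of Proposition \ref{asph}]
We may choose $g$ with a single local minimum $x_0$, lying in $D$. In the acceleration datum for $L$, take $H_1$ to be $g$ minus a constant, perturbed without changing its orbits. Then $x_0$ spans $CF^0(H_1)$. It is a cocycle, since $HF^0(H_1;\Lambda)=H^0(M;\Lambda)$.

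Hence $Px_0$ is a $\partial_L$-cocycle of degree zero. Its leading term $P_0x_0$ is the image of $1\in H^0(D)$ in $SH(D)$. This is the unit, which is non-zero. There are no coboundaries in degree zero, since $SH^{-1}(D)=0$. So $SH_M(L;\Lambda)\neq0$, and $L$ is heavy by \cite[Theorem 1.7]{MSV}.

If $L$ is connected and aspherical, each component of its free loop space is homotopy equivalent to a covering space of $L$, and the contractible component to $L$ itself. So $SH^{-1}(D)=0$ and $SH^0(D)\neq0$. For a disconnected $L$, apply this to one component.
\end{proof}

\subsection{Heavy tori near a Lagrangian sphere}
Write
$$T^*S^n=\{(q,p)\in\mathbb{R}^{n+1}\times\mathbb{R}^{n+1}\mid|q|=1,\ q\cdot p=0\},\qquad\mu_{jk}=q_jp_k-q_kp_j.$$
Put $\mu=\mu_{12}$ if $n=2$, and $\mu=(\mu_{12},\mu_{34})$ if $n=3$. The components of $(|p|,\mu)$ Poisson commute. We call the tori $\mathbb{T}_c=\{|p|=c,\ \mu=0\}$ \textit{central}. For $n=2$ these are the tori studied in \cite{AF}.

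\begin{lemma}\label{tori}
Let $n=2$ or $3$, and let $S$ be a Lagrangian sphere in a Calabi-Yau manifold $M^{2n}$. Suppose that a Weinstein neighborhood of $S$ contains $U=\{|p|\leq c\}$ in its interior. Then every compact neighborhood of $\mathbb{T}_c$ has non-zero relative symplectic cohomology over $\Lambda$.
\end{lemma}
\begin{proof}
All groups in this proof are over $\Lambda$. The Morse indices of the iterated great circles tend to infinity, so Corollary \ref{ib} applies to $U$. Since $SH^k(U)=H_{n-k}(\mathcal{L}S^n)$, we get $SH_M^{2n}(U)=0$.

Next, $SH_M(U)\neq0$. For $n=3$ this follows from Corollary \ref{ib}, since $SH^3(U)\neq0$ and $SH^2(U)=SH^4(U)=0$. For $n=2$, simple holomorphic disks on $S$ and simple spheres have negative virtual dimension. So for a generic almost complex structure $S$ bounds no non-constant holomorphic disk \cite{Laz}. By \cite[Theorem 1.2 (6)]{TV}, a domain containing such a Lagrangian in its interior has non-zero invariant.

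Suppose that $SH_M(\partial U)=0$, and let $U'$ be the closure of $M-U$. By (P1) and (P3), $H^*(M)\cong SH_M(U)\oplus SH_M(U')$. The first summand is non-zero, and degree $2n$ shows that the second is too. By (P2) both are non-zero in degree zero, which contradicts $\dim H^0(M)=1$. So $SH_M(\partial U)\neq0$.

For $\eta>0$, cover $\partial U$ by the subset $K_0$ where all components of $\mu$ lie in $[-\eta,\eta]$, and by the subsets where one component is $\geq\eta$ or $\leq-\eta$. The rotation $\mathrm{diag}(1,-1,-1)$ or $\mathrm{diag}(1,-1,1,-1)$ sends $\mu$ to $-\mu$. After a cut-off in $|p|$ it is a Hamiltonian diffeomorphism of $M$, which displaces each of the latter subsets. All the sets are preimages under a cut-off version of $(|p|^2,\mu)$. If $SH_M(K_0)$ were zero, (P1), (P2) and (P3) would give $SH_M(\partial U)=0$. So it is non-zero for every $\eta$, and (P2) finishes the proof.
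\end{proof}

\subsection{The range is optimal}
\begin{proof}[Proof of Theorem \ref{sharp} (1)]
Let $M$ be a smooth quintic threefold. It contains a Lagrangian sphere, the vanishing cycle of a nodal degeneration. Take for $\omega$ a large integer multiple of the integral Fubini-Study form, so that a Weinstein neighborhood contains $\{2\pi|p|\leq b+2\}$. Put
$$m_1,m_2=\pi\big(|p|\pm(\mu_{12}+\mu_{34})\big),\qquad m_3,m_4=\pi\big(|p|\pm(\mu_{12}-\mu_{34})\big).$$
These functions exhibit $T^*S^3-S^3$ as a toric cone \cite{Ler}. It is the reduction of $\mathbb{C}^4-\{0\}$ at $m_1+m_2=m_3+m_4$, where $m_i=\pi|z_i|^2$. The central tori are given by $m_1=m_2=m_3=m_4$.

On $\{m_2>0,\ m_4>0\}$ make $z_4$ real and positive, and use action-angle coordinates $(m_2,\varphi)$ for $z_2$, with $\varphi\in\mathbb{R}/\mathbb{Z}$. This identifies the set with an open subset of $\mathbb{C}^2\times T^*S^1$. Let $\theta$ be the sum of the radial Liouville form of $\mathbb{C}^2$ and $(m_2-1)\,d\varphi$. Its Liouville flow rescales the moment map
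$$\mathbf{m}=(m_1,m_3,m_2-1).$$

Choose $s_1<1$ with $\rho s_1>1/(1+b)$, and consider the segment $\{s(b,b,-1)\mid0\leq s\leq s_1\}$. On it $m_1=m_3=bs$ and $m_2=m_4=1-s$. So it lies in the open convex set
$$\{m_1<b,\ m_2>0,\ m_4>0,\ m_1+m_2<b+2\}\subset\mathbb{R}^3 .$$
Let $\Omega$ be a thin solid ellipsoid in this set which contains the segment in its interior. Then $D=\mathbf{m}^{-1}(\Omega)$ is a Liouville domain in $M$ with completion $\mathbb{C}^2\times T^*S^1$. The fiber over $s=1/(1+b)$ is a central torus, and it lies in the interior of $D_\rho$. By Lemma \ref{tori}, $SH_M(D_\rho;\Lambda)\neq0$.

Since $D\subset\{\pi|z_1|^2<b\}$, its displacement energy in $\hat D$ is less than $b$. By \cite[Section 2.4]{Kang}, the unit of $SH_{\leq a}(D)$ vanishes once $a$ exceeds the displacement energy. Multiplying by the unit, we see that $SH_{\leq a}(D)\to SH_{\leq a'}(D)$ is zero for $a'\geq a+b$. So $SH(D)=0$ and $\beta\leq b$.

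The domain $D$ retracts to the circle $\{z_1=z_3=0,\ m_2=1\}$, on which $\theta$ vanishes. The canonical one-form of $T^*S^3$ has integral $\pm1$ over this circle, so it bounds a disk of area $\pm1$ in the Weinstein neighborhood. This disk and $H_2(M)$ generate $H_2(M,D)$. So the relative symplectic class is integral and $\Gamma=\mathbb{Z}$. All these properties persist under a small perturbation which makes $\partial D$ non-degenerate.
\end{proof}

\begin{remark}
With $\sigma\leq1$ this example has $\gamma=1$, and rescaling $\omega$ gives every other value of $\gamma$. With $\rho=1$ it satisfies every hypothesis of Sun's theorem except the bound on the periods. The bound $\sigma/(\sigma+\beta)$ cannot be improved in general either. A disk of area $a<1$ in a sphere of area $1$ has $\sigma=\beta=a$, and $D_\rho$ is heavy once $\rho a\geq1/2$. Now let $a\to1$.
\end{remark}

\subsection{A heavy star-shaped domain}
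\begin{proof}[Proof of Theorem \ref{sharp} (2)]
Let $\varsigma=e^{2\pi i/3}$, and divide the torus $(\mathbb{C}/\mathbb{Z}[\varsigma])^2$ by the automorphism $(\varsigma,\varsigma^{-1})$. The quotient has nine singular points. Each has a toric neighborhood with moment image
$$\{n_0\geq0,\ n_3\geq0,\ n_0+n_3<c'\},\qquad n_j(x_1,x_2):=jx_1+x_2 .$$
Fix a small $c>0$. At eight of the points, make symplectic cuts along $n_1=c$ and $n_2=c$, which resolves them. At the ninth, cut only along $n_2=c$. This leaves one singular point, at the vertex $n_0=n_2-c=0$, modelled on $\mathbb{C}^2/\pm1$. There is an equivariant symplectomorphism
$$(\mathbb{C}^2-\{0\})/\pm1\cong T^*S^2-S^2,$$
under which $n_0$ and $n_2-c$ become $2\pi(|p|\pm\mu_{12})$. We use it to replace the singular point by a Lagrangian sphere.

The result is a closed symplectic manifold $M$, diffeomorphic to the minimal resolution, which is a K3 surface. It has $c_1=0$. Indeed, the canonical bundle is trivial on the unchanged part and on $T^*S^2$. It is trivial on the toric pieces because all facet normals $(j,1)$ have second coordinate $1$. The pieces are glued along lens spaces, on which any two trivializations are homotopic.

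The vertex $n_2-c=n_3=0$ of the ninth neighborhood is smooth. So the part of that neighborhood where $n_0>0$ is an open subset of $\mathbb{C}^2$, with moment map
$$(\pi|z_1|^2,\pi|z_2|^2)=(n_2-c,\,n_3).$$
It is the preimage of the convex open set $\{n_0>0,\ n_0+n_3<c'\}$, which contains the origin of these coordinates. It also contains the small central tori, which are the fibers with $n_0=n_2-c>0$. Join the origin to the image of one of them by a segment. Take a thin solid ellipse in the convex set which contains this segment in its interior. Its preimage is a smooth star-shaped domain in $\mathbb{C}^2$, embedded in $M$, and it is a neighborhood of a central torus. It is heavy by Lemma \ref{tori} and \cite[Theorem 1.7]{MSV}.
\end{proof}

\end{document}
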